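\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Matroid Secretary, Online Packing and Matching\\ under Low-Entropy Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an adversary puts a value into each of $n$ labeled boxes. We open the boxes in an order drawn from a distribution that the adversary knows, and we must take or leave each value at once, subject to a feasibility constraint. How random does the order have to be? If we may take one value, or a small number of values, then $\Theta(\log\log n)$ bits of entropy are essentially as good as a uniformly random order. This was shown by Kesselheim, Kleinberg and Niazadeh (STOC'15) and by Hajiaghayi, Kowalski, Krysta and Olkowski. The former asked whether other random-order guarantees also survive when the order is only weakly random. We answer this question for three central problems.

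For the \emph{matroid secretary} problem the answer is no. A uniform order was recently shown to allow the competitive ratio $1/e$. We prove that almost every set of $n^{o(1)}$ orders allows only the ratio $o(1)$. For every constant $k\ge3$, the best ratio guaranteed by almost $k$-wise uniform orders is $1/\log n$, up to a factor $O((\log\log n)^2)$. A constant ratio is impossible even for a binary matroid known in advance and an exactly $k$-wise uniform order, with $k$ as large as $2^{(\log n)^{0.49}}$.

For \emph{online packing} with $d\le n$ constraints and capacities $\log^2 d$, a uniform order allows the ratio $1-o(1)$. We prove that \emph{every} distribution that allows a constant ratio has entropy $\Omega(\log d)$. For $d=n$ this is exponentially more than the secretary problem needs.

For \emph{edge-weighted bipartite matching} the answer is yes. We give a constant-competitive algorithm for every almost $3$-wise uniform order, so $O(\log\log n)$ random bits suffice.
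\end{abstract}

\section{Introduction}

We study the following game. An adversary fills $n$ boxes, labeled $1,\dots,n$, with nonnegative values. The boxes are opened one after another, and each value must be accepted or rejected before the next box is opened. The accepted boxes have to form a feasible set, and we want their total value to be large. Our only protection against the adversary is that the opening order is random. In the \emph{free order} setting we choose its distribution ourselves, and then every random bit is a cost. This raises the question:

\begin{center}
\emph{For which constraints is a weakly random order as good as a uniformly random one?}
\end{center}

Kesselheim, Kleinberg and Niazadeh~\cite{KKN} settled the case in which one box may be accepted. A constant success probability is possible whenever every three boxes come in a nearly uniform relative order. Entropy $\Theta(\log\log n)$ is necessary and sufficient, and almost every set of $\omega(\log n)$ orders even gives the optimal probability $1/e-o(1)$. Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO} treated the case of $B<\log n/\log\log n$ accepted boxes. They obtained the ratio $1-O(\sqrt{\log B/B})$, again with entropy $O(\log\log n)$.

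Question~4 of~\cite{KKN} asks whether other random-order guarantees are equally robust. The three standard generalizations of the secretary problem are matroid constraints, packing constraints and bipartite matching. Under a uniform order their optimal ratios are $1/e$~\cite{Singla,Huang,Abdi}, $1-O(\sqrt{\log d/B})$ for $d$ constraints of capacity $B$~\cite{KRTV14}, and $1/e$~\cite{KRTV13}. For weakly random orders, the only result we know of for these general problems is that one particular matching algorithm, that of Korula and P\'al~\cite{KP}, fails~\cite{KKN}.

We show that for matroids and for packing \emph{every} algorithm fails, by a nearly logarithmic factor. Thus the matroid secretary conjecture, now a theorem, becomes false under the relaxations of~\cite{KKN}. For matching, a different algorithm succeeds.

\subsection{Preliminaries}\label{sec:prel}

\noindent\textbf{Notation.} We call the boxes \emph{items} and write $[n]=\{1,\dots,n\}$. Logarithms are binary, except for $\ln$. We write $x\prec y$ if item $x$ arrives before item $y$. A distribution $\cD$ over orders of $[n]$ is \emph{$(k,\delta)$-uniform} if
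\[
\Pr[x_1\prec\dots\prec x_k]\ge(1-\delta)/k!
\]
for all distinct $x_1,\dots,x_k$. This is the uniform-induced-ordering property of~\cite{KKN}. It is shown there that if $L\ge2(k+1)!\,\delta^{-2}\ln n$ orders are drawn independently and uniformly, then the uniform distribution on them is $(k,\delta)$-uniform with probability at least $1-1/n$.

\smallskip\noindent\textbf{Problems.} In the \emph{matroid secretary} problem the accepted set must be independent in a matroid on $[n]$. As in~\cite{Singla,Huang,Abdi}, the algorithm may test the independence of any set of items that have already arrived. If it is given the whole matroid in advance, we say that the matroid is \emph{known}. In \emph{online packing} there are $d$ resources of capacity $B$, and each item reveals its value and its consumption vector in $[0,1]^d$ on arrival. The multiple-choice secretary problem has $d=1$. In \emph{edge-weighted matching} each item $e$ reveals a weight $w_{ev}\ge0$ for every resource $v$, and may be matched to one free resource.

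\smallskip\noindent\textbf{Competitive ratio.} First $\cD$ and the algorithm are fixed, then the adversary chooses an instance, and then the order is drawn from $\cD$. As in~\cite{KKN,HKKO}, the order does not adapt to the contents of the boxes. The algorithm has \emph{ratio} $\alpha\le1$ if its expected value is at least $\alpha\cdot\OPT$ on every instance. Our lower bounds allow it unlimited time and unlimited private randomness.

\smallskip\noindent\textbf{Tools.} An integer-valued set function $r$ is the rank function of a matroid if and only if $r(\emptyset)=0$, adding an item increases $r$ by $0$ or $1$, and $r$ is submodular. The \emph{nullity} $|X|-r(X)$ is then supermodular and also has increments $0$ or $1$. For a binomial or hypergeometric variable $X$ with mean $\mu\le\mu'$ we use the Chernoff bounds $\Pr[X\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/2}$ and $\Pr[X\ge2\mu']\le e^{-\mu'/3}$. Throughout, $n$ is sufficiently large.

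\section{Our results and techniques}

\subsection{Matroid secretary problem}

\paragraph{Main contribution: lower bounds.} The basic way to obtain a good low-entropy distribution in~\cite{KKN,HKKO} is to sample a small set of orders at random. For matroids this fails unless the set has polynomial size.

\begin{theorem}\label{thm:matroid}
Let $1\le L\le n$ and $\lambda=\log n/\log(L\log n)$. Draw $L$ orders of $[n]$ independently and uniformly. With probability at least $1-1/n$ the following holds. Under every distribution supported on these orders, every algorithm for the matroid secretary problem has ratio
\[
O\!\left(\frac{\log(2+\lambda)}{\lambda}\right),
\]
even if it is told the order and all the values in advance.
\end{theorem}

Taking $L=\lceil2(k+1)!\,\delta^{-2}\ln n\rceil$ gives the next statement.

\begin{corollary}\label{cor:uiop}
For fixed $k$ and $\delta>0$ there is a $(k,\delta)$-uniform distribution under which every matroid secretary algorithm has ratio $O((\log\log n)^2/\log n)$. For $k=o(\log n/\log\log n)$ and $\delta=n^{-o(1)}$ there is one under which the ratio is $o(1)$.
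\end{corollary}

These bounds hide the matroid from the algorithm. A second construction hides only the values.

\begin{theorem}\label{thm:known}
For all $2\le k\le n$ there are a binary matroid on $[n]$ and a $(k,0)$-uniform distribution under which every algorithm, even one that knows the matroid and the order, has ratio
\[
O\!\left(\frac{\log k\cdot(\log\log n)^{3/2}}{\sqrt{\log n}}\right).
\]
\end{theorem}

\noindent\textbf{Optimality and previous results.} Earlier lower bounds~\cite{KKN,HKKO} concern uniform matroids and distributions that are too poor even for those. We know of no earlier proof that a distribution which is optimal for one choice can rule out a constant ratio for matroids. Two simple algorithmic facts (Proposition~\ref{prop:tight}) show that our bounds are close to tight. Every $(3,\delta)$-uniform distribution with fixed $\delta<1$ allows the ratio $\Omega(1/\log n)$, so the first part of Corollary~\ref{cor:uiop} is optimal up to a factor $O((\log\log n)^2)$. Also, our hard matroids have descriptions of polynomial length, and on any such class $n^{O(1)}$ random orders allow the ratio $1/e-o(1)$.

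Theorem~\ref{thm:matroid} covers almost every small set of orders. We do not know whether some specially designed distribution of entropy $o(\log n)$ allows a constant ratio on all matroids.

\medskip\noindent\textbf{Technical contributions.} Against a single order there is a folklore attack: present more and more valuable items that compete for the same capacity, and stop at an unpredictable moment. We run this attack against $L$ orders at once, in three steps.

\smallskip\noindent\textbf{1. Hidden chains} (Section~\ref{sec:chains}). The items are divided into levels of rapidly decreasing size and equal total value. For each order we link small groups of items into chains that arrive in increasing order of value. Valuable items are so rare that the chains of all $L$ orders together hardly reduce the optimum.

\smallskip\noindent\textbf{2. Capacities that do not reveal the future} (Lemma~\ref{lem:local}). A valuable item lies in up to $L$ chains. In the actual order, the chains built for other orders arrive scrambled. If each chain were a uniform matroid, they would span the item long before it arrives, and independence queries would show which chains are going to meet. We give each chain a matroid of small rank in which, for \emph{all} $L$ orders, every evenly spread set of future items is independent over the past. It is a dual variant of the truncated expander matroids of Balcan and Harvey~\cite{BH}.

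\smallskip\noindent\textbf{3. Gluing} (Lemma~\ref{lem:glue}). We merge all chains into one matroid by subtracting their nullities from the cardinality function, as in Hrushovski's predimension construction~\cite{Hru}. By step~2, the restriction of this matroid to the arrived items does not depend on how the chains continue.

\smallskip
Theorem~\ref{thm:known} uses Reed--Muller matroids and a dimension count in the style of Smolensky~\cite{Smo}. Both the order and the values come from random low-degree polynomials (Section~\ref{sec:known}).

\subsection{Online packing}

For packing, step~1 alone suffices, and it applies to arbitrary orders.

\begin{theorem}\label{thm:packing}
Let $4\le d\le n$ and $B\ge1$ be integers, and let $\cD$ be any distribution over orders of $[n]$, with support size $L$ and entropy $H$. The ratio of every online packing algorithm under $\cD$ is at most each of
\[
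O\!\left(\frac{\log(LB\log d)}{\log d}\right)
\qquad\text{and}\qquad
O\!\left(\sqrt{\frac{H}{\log d}}+\frac{\log(B\log d)}{\log d}\right).
\]
This holds already for consumption vectors in $\{0,1\}^d$.
\end{theorem}

\noindent\textbf{Optimality and previous results.} Take $B=\lceil\log^2d\rceil$. A uniform order gives the ratio $1-o(1)$~\cite{KRTV14}, whereas any constant ratio requires $H=\Omega(\log d)$. So the entropy bound $O(\log\log n)$ of~\cite{HKKO} for one constraint cannot be extended to many constraints by any construction. For $d=n^{\Omega(1)}$ and inputs of polynomial bit length, entropy $\Theta(\log n)$ is necessary and, by Proposition~\ref{prop:tight}, sufficient.

\subsection{Edge-weighted matching}

\begin{theorem}\label{thm:matching}
For every $(3,\delta)$-uniform distribution $\cD$ with $\delta<1$ there is an edge-weighted matching algorithm with ratio $\Omega((1-\delta)^8)$. Its running time is polynomial in the sizes of the input and of the table of $\cD$. In particular, a constant ratio is possible with $2\log\log n+O(1)$ random bits in total.
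\end{theorem}

Already for a single resource, $(2,0)$-uniformity is not enough and entropy $\Omega(\log\log n)$ is needed~\cite{KKN,HKKO}. The constant in our ratio is very small, and we do not know whether $1/e$ can be approached.

\medskip\noindent\textbf{Technical contributions.} Like Korula and P\'al~\cite{KP}, we compute prices from a sample. The new ingredient is that the algorithm simulates all the samples that $\cD$ might have produced. It uses an edge only if nearly all of those containing its item would have raised the price of its resource to at least its weight. An attack aimed at the actual order is then either ignored or visible in a typical sample.

\section{Further related work}

\paragraph{Matroid secretary.} Babaioff, Immorlica and Kleinberg~\cite{BIK} introduced the problem, gave a logarithmic guarantee and conjectured a constant one. Singla~\cite{Singla} proved the conjecture and Huang~\cite{Huang} reached $1/e$; see the merged paper~\cite{Abdi}. Earlier, Jaillet, Soto and Zenklusen~\cite{JSZ} obtained a constant ratio for a known matroid and an adaptively chosen order. Our lower bounds do not address adaptive orders.

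\paragraph{Limited randomness.} Knudsen and Thorup~\cite{KT} showed that backwards analysis, a common tool for random-order algorithms, needs linear entropy in general. This limits a method of proof and does not exclude other algorithms. Dughmi, Kalayci and Patel~\cite{DKP} proved lower bounds for matroid prophet inequalities with pairwise independent \emph{values}. The closest offline analogue of Theorem~\ref{thm:known} is the result of Chekuri, Ueltzen and Vondr\'ak~\cite{CUV} that $k$-wise independent sets need not approximate the maximum of a submodular function within a constant; see also~\cite{AUV}. Buchbinder, Naor and Wajc~\cite{BNW} studied the number of random bits needed for online matching in adversarial order.

\section{Hidden chains: an abstract lower bound}\label{sec:chains}

Fix orders $\pi_1,\dots,\pi_L$ of $[n]$ and integers $K\ge3$ and $u\ge1$. Put
\[
T=K^2,\qquad Q=(KLuT)^2,\qquad m_h=Q^{K+1-h},\qquad n_h=uTm_h\quad(h\in[K]).
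\]
Then $\sum_hn_h\le Q^{K+1}$, and we assume that $Q^{K+1}\le n$.

\begin{definition}[Layout]
A layout consists of the following.
\begin{itemize}
\item Disjoint \emph{levels} $E_1,\dots,E_K\subseteq[n]$ with $|E_h|=n_h$. Their union is denoted by $E$.
\item For each $j\in[L]$, a map $\omega_j:E\to[T]$ that is non-decreasing along $\pi_j$. Its fibers are the \emph{windows} of $\pi_j$. We write $P_{j,t}=\{e\in E:\omega_j(e)\le t\}$.
\item For each $j\in[L]$, $c\in\{0,\dots,T-K\}$ and $h\in[K]$, a family of $(1-1/K)m_h$ disjoint $u$-element subsets of $E_h\cap\omega_j^{-1}(c+h)$. These are the \emph{$j$-groups} of level $h$ in \emph{lane} $c$.
\end{itemize}
\end{definition}

An item of $E_h$ has value $1/n_h$, and items outside $E$ have value $0$. Each level thus has total value $1$. For fixed $j$, the $j$-groups are disjoint and cover at least a $(1-1/K)^2$ fraction of every level. Hence the items that lie in no $j$-group have total value at most $2$.

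\begin{definition}[Linking]
A linking assigns to every $j$-group of level $h+1\ge2$ a \emph{target}, which is a $j$-group of level $h$ in the same lane. We require that no group, of any order, meets the targets of two different groups.
\end{definition}

In particular, the targets are pairwise disjoint. A \emph{$j$-chain} is a maximal sequence $g_1,\dots,g_h$ of $j$-groups in which $g_i$ is the target of $g_{i+1}$. It starts at level $1$, and we index it by its first group. We identify a chain $F$ with the union of its groups, and write $\tp(F)=g_h$ and $\inte(F)=F\setminus g_h$. Every $j$-group belongs to exactly one $j$-chain. The sets $\inte(F)$, over the chains of all orders, are pairwise disjoint. Their union $I$ is the union of all targets.

Suppose that targets have been fixed for some groups of level $h+1$. Call a group of level $h$ \emph{blocked} if some group meets both it and one of these targets. One more target can be added without violating the requirement exactly when it is not blocked.

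\begin{lemma}\label{lem:count}
For each $j$, at most $m_h/K$ of the $j$-groups of level $h$ are blocked. Linkings exist, and in each of them $E\setminus I$ has value at least $K-1$.
\end{lemma}

\begin{proof}
There are at most $LTm_{h+1}$ targets in level $h$. Each meets at most $uL$ groups, and these contain at most $u^2L$ items. So at most $L^2u^2Tm_{h+1}\le m_h/K$ of the $j$-groups are blocked. A lane has $(1-1/K)m_h>m_h/K$ groups of level $h$, so the targets can be chosen one by one. Finally, $|I\cap E_h|\le uLTm_{h+1}\le n_h/K$ for $h<K$, and $I\cap E_K=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:abstract}
Fix a layout. Suppose that to every linking we associate an online instance with the above values, so that:
\begin{itemize}
\item[(A)] the set $E\setminus I$ is feasible;
\item[(B)] every feasible set contains at most $b$ items of each chain;
\item[(C)] for all $j$ and $t$, the information available in the order $\pi_j$ when deciding on the items of $P_{j,t}$ depends on the linking only through the indexed family of sets $F\cap P_{j,t}$, where $F$ ranges over all chains.
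\end{itemize}
Then $\OPT\ge K-1$ on all these instances. For a uniformly random linking and each $j$, every algorithm obtains expected value at most $b/u+4$ in the order $\pi_j$.
\end{theorem}

\begin{proof}
The bound on $\OPT$ follows from (A) and Lemma~\ref{lem:count}. Fix $j$, the coins of the algorithm, and a lane $c$. Let $x(g)$ be the number of accepted items of a group $g$. Let $X_h$ be the sum of $x(g)$ over the $j$-groups of level $h$ in this lane. Fix a $j$-group $g_K$ of level $K$ in the lane, and let $g_1,\dots,g_K$ be its random chain.

Let $h<K$. The group $g_{h+1}$ is determined by the targets of groups of higher levels. Condition on these, and then on the targets of all remaining groups except $g_{h+1}$. Now $g_h$ is uniform among the unblocked groups of level $h$ in the lane. Changing $g_h$ only moves $g_{h+1},\dots,g_K$ from one chain to another, and these groups are disjoint from $P_{j,c+h}$. By (C), the numbers $x(g)$ for the groups of level $h$ in the lane do not depend on $g_h$. At most $m_h$ of these groups are unblocked, and the blocked ones contribute at most $um_h/K$ to $X_h$. Therefore
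\[
\E[x(g_h)]\ge\frac{\E[X_h]}{m_h}-\frac uK .
\]
By (B), $\sum_hx(g_h)\le b$. So the expected value collected in levels $h<K$ of the lane is
\[
\sum_{h<K}\frac{\E[X_h]}{uTm_h}\le\frac{b+u}{uT}.
\]
There are at most $T$ lanes. Level $K$ has value $1$, and the items outside the $j$-groups have value at most $2$. The total is at most $b/u+4$.
\end{proof}

\section{Applications}

\subsection{Online packing: proof of Theorem~\ref{thm:packing}}

Let $\pi_1,\dots,\pi_L$ be arbitrary orders. Set $u=b=B$, and let $K$ be the largest integer with $Q^{K+1}\le d$. If no $K\ge3$ qualifies, the first bound is trivial. Otherwise $K=\Omega(\log d/\log(LB\log d))$.

\smallskip\noindent\textbf{Layout.} Take any set $E$ of $\sum_hn_h$ items. Cut the restriction of each $\pi_j$ to $E$ into $T$ windows of equal size, and partition $E$ into levels uniformly at random. The number of items of $E_h$ in a given window is hypergeometric with mean $um_h\ge Q$. It is below $(1-1/K)um_h$ with probability at most $e^{-Q/(2K^2)}$. Since $LKT\,e^{-(LuT)^2/2}<1$, some partition has enough items in all windows to form the groups.

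\smallskip\noindent\textbf{Instances.} Create one resource for each group of level $1$. There are at most $LTm_1\le d$ of them, and the remaining resources are unused. An item consumes one unit of a resource if it lies in the chain indexed by that group. Condition (A) holds because $F\setminus I\subseteq\tp(F)$ has at most $B$ items. Condition (B) is the capacity constraint. Condition (C) holds because an item reveals only which chains contain it. By Theorem~\ref{thm:abstract}, the ratio is at most $5/(K-1)$, which is the first bound.

\smallskip\noindent\textbf{Entropy.} Let $\gamma=\sqrt{H/\log d}$; we may assume that $0<\gamma<1$. By Markov's inequality for $\log(1/\cD(\pi))$, the orders of probability at least $2^{-H/\gamma}$ have total probability at least $1-\gamma$. There are at most $2^{H/\gamma}=d^{\gamma}$ of them. Apply the construction to these orders only. On any other order the algorithm gets at most the total value $K$. The ratio is thus at most $(5+\gamma K)/(K-1)$, where $1/K=O(\gamma+\log(B\log d)/\log d)$. \qed

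\subsection{Matroid secretary: proof of Theorem~\ref{thm:matroid}}

We use the parameters
\[
\sigma=T\bigl(1+\lceil\ln2K\rceil\bigr),\qquad u=6T(\sigma+5)\lceil\ln n\rceil,\qquad a=2u/T,\qquad b=u+2a\sigma .
\]
Note that $b/u=O(\log K)$. Let $K$ be the largest integer with $Q^{K+1}\le n$. As $K\le\log n$, we have $\log Q=O(\log(L\log n))$. If no $K\ge3$ qualifies, then $\lambda=O(1)$ and the theorem is trivial. Otherwise $K=\Omega(\lambda)$.

\smallskip\noindent\textbf{Layout.} Generate $\pi_j$ by sorting independent uniform times in $(0,1]$, and let $\omega_j(e)$ be $T$ times the time of $e$, rounded up. Fix the levels in advance. For $s\in\{0,\dots,T\}^L$ write $|s|=\sum_js_j$ and
\[
A(s)=\{e\in E:\ \omega_j(e)>T-s_j\text{ for some }j\}.
\]
So $A(s)$ is the union, over all $j$, of the last $s_j$ windows of $\pi_j$.

\begin{lemma}\label{lem:random}
With probability at least $1-1/n$ there is a layout with these windows such that:
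\begin{itemize}
\item[(R1)] for $i\ne j$, every $j$-group has at most $a$ items in each window of $\pi_i$;
\item[(R2)] $|g\setminus A(s)|\le u/K$ for every group $g$ and every $s$ with $|s|\ge\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of items of $E_h$ in a window is binomial with mean $um_h\ge Q$. So all windows have enough items to form the groups, except with probability $LKT\,e^{-(LuT)^2/2}\le n^{-3}$. Choose the $j$-groups by a rule that looks only at $\omega_j$. Conditioned on $\omega_j$, the values $\omega_i(e)$ with $i\ne j$ remain independent and uniform. There are at most $nL\le n^2$ groups in all.

For a given group and window, (R1) fails with probability at most $e^{-u/(3T)}\le n^{-10}$, and there are at most $LT\le n^2$ windows. For (R2) it suffices, by monotonicity, to consider the at most $L^\sigma$ vectors with $|s|=\sigma$. An item of a $j$-group avoids the last $s_i$ windows of $\pi_i$ for all $i\ne j$ with probability
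\[
\prod_{i\ne j}(1-s_i/T)\le e^{-(\sigma-T)/T}\le\frac1{2K}.
\]
So (R2) fails for given $g$ and $s$ with probability at most $e^{-u/(6K)}\le n^{-\sigma-5}$. A union bound finishes the proof.
\end{proof}

\noindent\textbf{The matroid of one chain.} Fix such a layout. For $X\subseteq E$ define
\[
\phi(X,s)=b-a|s|+|X\cap A(s)|,\qquad
\rho(X)=\min\Bigl\{|X|,\ \min_{|s|\le\sigma}\phi(X,s)\Bigr\}.
\]
These functions do not depend on the linking.

\begin{lemma}\label{lem:local}
Let $F$ be a chain of any linking.
\begin{itemize}
\item[(i)] On the subsets of $F$, $\rho$ is a matroid rank function. It satisfies $\rho(F)\le b$, and $\rho(X)=|X|$ whenever $|X|\le u$.
\item[(ii)] Let $j\in[L]$ and $t\in[T]$ be arbitrary. If $X\subseteq F\cap P_{j,t}$, and $U\subseteq F\setminus P_{j,t}$ has at most $a$ items in each window of $\pi_j$, then $\rho(X\cup U)=\rho(X)+|U|$.
\end{itemize}
\end{lemma}

\begin{proof}
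Let $X\subseteq F$ and $\sigma<|s|\le2\sigma$. Since $F$ has at most $K$ groups, (R2) gives $|X\setminus A(s)|\le u\le b-a|s|$, and so $\phi(X,s)\ge|X|$. Consequently
\begin{equation}\label{eq:double}
\rho(X)\le\phi(X,s)\qquad\text{for all }X\subseteq F\text{ and }|s|\le2\sigma .
\end{equation}

(i) We have $\phi(F,0)=b$, and $\phi(X,s)\ge u$ for $|s|\le\sigma$. This gives the two numerical claims, including $\rho(\emptyset)=0$. Every term in the minimum has increments $0$ or $1$, hence so has $\rho$.

For submodularity, let $s\vee s'$ and $s\wedge s'$ be the coordinatewise maximum and minimum. Then $A(s\vee s')=A(s)\cup A(s')$, $A(s\wedge s')\subseteq A(s)\cap A(s')$, and $|s\vee s'|+|s\wedge s'|=|s|+|s'|$. Comparing the contribution of each item to the two sides, we get
\begin{align*}
\phi(X,s)+\phi(Y,s')&\ge\phi(X\cap Y,s\vee s')+\phi(X\cup Y,s\wedge s'),\\
|X|+\phi(Y,s')&\ge|X\cap Y|+\phi(X\cup Y,s'),\\
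|X|+|Y|&=|X\cap Y|+|X\cup Y| .
\end{align*}
For $|s|,|s'|\le\sigma$, each right-hand side is at least $\rho(X\cap Y)+\rho(X\cup Y)$ by~\eqref{eq:double}. Up to swapping $X$ and $Y$, the sum $\rho(X)+\rho(Y)$ equals one of the left-hand sides.

(ii) By (i), it suffices to show that $\phi(X\cup U,s)\ge\rho(X)+|U|$ for $|s|\le\sigma$. Obtain $s^+$ from $s$ by replacing $s_j$ with $\max\{s_j,T-t\}$. Then $|s^+|\le\sigma+T\le2\sigma$, and $X\cap A(s^+)=X\cap A(s)$ because $X\subseteq P_{j,t}$. The set $U\setminus A(s)$ lies in the windows $t+1,\dots,T-s_j$ of $\pi_j$. There are $|s^+|-|s|$ such windows, so
\[
\phi(X\cup U,s)\ \ge\ \phi(X,s)+|U|-a(|s^+|-|s|)\ =\ \phi(X,s^+)+|U|\ \ge\ \rho(X)+|U|,
\]
where the last step is~\eqref{eq:double}.
\end{proof}

\noindent\textbf{Gluing the chains.} Let $\nu(X)=|X|-\rho(X)$. Given a linking, define for $Z,X\subseteq E$
\[
\psi(Z)=|Z|-\sum_F\nu(Z\cap F),\qquad r(X)=\min_{X\subseteq Z\subseteq E}\psi(Z),
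\]
where the sum is over the chains of all $L$ orders. The items outside $E$ are loops.

\begin{lemma}\label{lem:glue}
The function $r$ is a matroid rank function, and these matroids satisfy (A), (B) and (C).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(i), $\psi$ is submodular and grows by at most $1$ when an item is added. Since $\nu(\tp(F))=0$, we have $\nu(Z\cap F)\le|Z\cap\inte(F)|$. The sets $\inte(F)$ partition $I$, and therefore
\begin{equation}\label{eq:free}
\psi(Z)\ge|Z\setminus I|\ge0 .
\end{equation}
Hence $r(\emptyset)=0$. The function $r$ is monotone by definition. Adding an item to a minimizer shows that its increments are at most $1$. Taking the union and the intersection of two minimizers shows that it is submodular. So $r$ is a matroid rank function. Inequality~\eqref{eq:free} gives $r(E\setminus I)=|E\setminus I|$, which is (A). Also $r(F)\le\psi(F)\le|F|-\nu(F)\le b$, which is (B).

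For (C), fix $j$ and $t$ and let $P=P_{j,t}$. We split the future part $F\setminus P$ of each chain into
\[
U_F=\begin{cases}(\tp(F)\cap I)\setminus P&\text{if $F$ is a $j$-chain,}\\ \tp(F)\setminus P&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad O_F=F\setminus(P\cup U_F).
\]

First, $U_F$ has at most $a$ items in each window of $\pi_j$. If $F$ is not a $j$-chain, this is (R1). If $F$ is a $j$-chain, then $\tp(F)$ meets at most one target. That target is not a $j$-group, because the $j$-groups are disjoint and $\tp(F)$ is not a target. So it lies in one window of another order, and (R1) gives $|U_F|\le a$.

Second, the sets $O_F$ are pairwise disjoint. An item of $I$ can lie in $O_F$ only if it lies in $\inte(F)$. An item outside $I$ can lie in $O_F$ only if $F$ is the unique $j$-chain containing it.

Now let $Z\subseteq E$. By Lemma~\ref{lem:local}(ii), adding $Z\cap U_F$ to $Z\cap F\cap P$ does not change the nullity. Hence $\nu(Z\cap F)\le\nu(Z\cap P\cap F)+|Z\cap O_F|$. Summing over $F$, we obtain
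\[
\psi(Z)\ \ge\ |Z|-\sum_F\nu(Z\cap P\cap F)-|Z\setminus P|\ =\ \psi(Z\cap P).
\]
Thus for $X\subseteq P$ the minimum defining $r(X)$ is attained at a subset of $P$. On such subsets $\psi$ depends only on the sets $F\cap P$. So these sets determine the answers to all independence queries inside $P$, which is (C).
\end{proof}

By Theorem~\ref{thm:abstract}, under any distribution on $\pi_1,\dots,\pi_L$ the ratio is at most $(b/u+4)/(K-1)=O(\log K/K)$. That theorem treats each order separately and uses fixed values, so revealing the order and the values does not help. Since $K=\Omega(\lambda)$, Theorem~\ref{thm:matroid} follows. \qed

\section{A known binary matroid: proof of Theorem~\ref{thm:known}}\label{sec:known}

\noindent\textbf{Parameters.} Let $m$ be the largest even integer with $2^m\le n$. Let $R(\ell)=\sum_{i\le\ell}\binom mi$, the dimension of the space of polynomial functions of degree at most $\ell$ on $\F_2^m$. For a power of two $K\ge2$ put
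\[
T=K^2,\qquad d_0=\lceil\log k\rceil,\qquad D=d_0\log T,\qquad \Delta=(K+1)D .
\]
Choose the largest $K$ with $\Delta\le c_0\sqrt{m/\log m}$, where $c_0$ is a small absolute constant. If there is none, the theorem is trivial. Otherwise $K=\Omega\bigl(\sqrt m/(\log k\cdot\log^{3/2}m)\bigr)$, and it suffices to bound the ratio by $10/K$.

Let $w=\lceil\sqrt{m\log m}\,\rceil$. Standard binomial estimates give $R(m/2-w)\le2^m/m^2$ and $R(m/2-2w)\ge2^m/m^{O(1)}$. So $R$ doubles only $O(\log m)$ times between these two arguments, while the interval contains $\lfloor w/\Delta\rfloor\ge\lfloor(\log m)/c_0\rfloor$ steps of length $\Delta$. For small $c_0$ there is therefore an $\ell$ with
\[
R(\ell+\Delta)\le2R(\ell)\qquad\text{and}\qquad R(\ell)\le2^m/m^2\le2^m/(2K).
\]

\noindent\textbf{Matroid.} Identify $2^m$ of the items with $\F_2^m$, and let the others be loops. Represent $x\in\F_2^m$ by the values at $x$ of all multilinear monomials of degree at most $\ell$. Then $\rank(X)$ is the dimension of the space of restrictions to $X$ of polynomials of degree at most $\ell$. The Hamming ball of radius $\ell$ around $0$ is independent, since its evaluation matrix is triangular. Its translates are independent too, since translations preserve degrees.

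Let $s=\lceil R(\ell)/2\rceil$. We choose disjoint independent sets $E_1,\dots,E_K$ of size $s$, one after another. This is possible because the earlier sets cover at most half of $\F_2^m$, so on average a translate of the ball has at least half of its points outside them.

\smallskip\noindent\textbf{Order.} Let $\tau:\F_2^m\to\{0,\dots,T-1\}$ be the function whose $\log T$ bits are independent uniform polynomials of degree at most $d_0$. An item $x\in E_h$ gets the window $(\tau(x)+h)\bmod T$. Every other item gets an independent uniform window. The windows arrive in increasing order, and each is ordered uniformly at random.

In any nonempty set of at most $2^{d_0}$ points, some point can be isolated by fixing at most $d_0$ coordinates: repeatedly fix a non-constant coordinate to its less frequent value. So some polynomial of degree at most $d_0$ has sum $1$ over the set. It follows that the values of a random such polynomial at any $k$ points are independent and uniform. Hence any $k$ items have independent uniform windows, and the order is $(k,0)$-uniform.

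\smallskip\noindent\textbf{Values.} Independently of the order, draw independent uniform polynomials $p_1,\dots,p_K$ of degree at most $D$. An item $x\in E_h$ has value $2^h$ if $p_1(x)=\dots=p_h(x)=0$. All other values are $0$. Each item of $E_h$ has expected value $1$. The optimum is the integral over $\theta>0$ of the rank of the items of value at least $\theta$. Since $E_h$ is independent,
\[
\E[\OPT]\ge\sum_{h=1}^K2^{h-1}\cdot2^{-h}s=Ks/2 .
\]

\noindent\textbf{Analysis.} The indicator of $\tau(x)=c$ has degree at most $D$. So, given $\tau$, we may generate the polynomials as
\[
p_h=q_h+\sum_{c}z_{c,h}\cdot\mathbf 1[\tau=c],
\]
where the $q_h$ are uniform polynomials of degree at most $D$, the $z_{c,h}$ are uniform bits, and all are independent. Condition on $\tau$, the order, the $q_h$ and the coins of the algorithm. Put $z_c=(z_{c,1},\dots,z_{c,K})$, and for $y\in\F_2^K$ let
\[
C(c,y)=\{x\in\F_2^m:\ \tau(x)=c,\ (q_1(x),\dots,q_K(x))=y\}.
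\]

Let $c<T-K$ and let $x\in E_h$ with $\tau(x)=c$. The value of $x$ is positive exactly when $q_i(x)=z_{c,i}$ for all $i\le h$. The bits $z_{c,i}$ with $i>h$ affect only items of higher levels with $\tau=c$, and these arrive after $x$. So these bits are independent of the value of $x$ and of the decision on $x$, which gives
\[
2^h\Pr[x\text{ is accepted and has positive value}]=2^K\Pr[x\text{ is accepted and }x\in C(c,z_c)].
\]
The accepted set is independent in the matroid. Summing over $x$, the expected value collected from items with $\tau=c$ is at most
\[
2^K\,\E[\rank C(c,z_c)]=\sum_y\rank C(c,y).
\]

The sets $C(c,y)$ are disjoint, and their indicators have degree at most $\Delta$. The products of the indicator of $C(c,y)$ with the polynomials of degree at most $\ell$ form a space of dimension $\rank C(c,y)$. These spaces have disjoint supports and consist of polynomials of degree at most $\ell+\Delta$. Therefore
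\[
\sum_{c,y}\rank C(c,y)\le R(\ell+\Delta)\le2R(\ell)\le4s .
\]
The items with $\tau\ge T-K$ have expected total value $Ks\cdot K/T=s$. So the algorithm obtains at most $5s$ in expectation, and its ratio is at most $10/K$. \qed

\section{Algorithms}

\subsection{Edge-weighted matching: proof of Theorem~\ref{thm:matching}}

Put $q=(1-\delta)/24$ and $C=8/q^4$. Choose a marker item $z\in\{1,2\}$ uniformly, delete its edges, and round all positive weights down to powers of two. The optimum $W$ of the modified instance satisfies $\E[W]\ge\OPT/4$. From now on $z$ is fixed. Let $S(\pi)$ be the set of items preceding $z$ in $\pi$. The \emph{list} of an item consists of its edges of positive weight, sorted by decreasing weight with fixed tie-breaking.

\smallskip\noindent\textbf{Virtual runs.} For an order $\pi$ and a set $S$, let $G(\pi,S)$ be the following greedy process with free disposal (cf.~\cite{FKMMP}). All prices start at $0$, and the items of $S$ are processed in the order $\pi$. Item $e$ \emph{takes} the first edge $(e,v)$ of its list whose weight exceeds the price of $v$, if there is one, and raises that price to $w_{ev}$. We say that $e$ is \emph{diverted from} $v$ if $e\in S$ and $e$ takes an edge that precedes $(e,v)$ in its list. Three facts are immediate.
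\begin{itemize}
\item[(a)] The final prices are the weights of a matching, so their sum is at most $W$.
\item[(b)] The weights taken at one resource are distinct powers of two. So every set of taken edges contains a matching with at least half of its weight.
\item[(c)] If $e\in S$ is not diverted from $v$, then the final price of $v$ is at least $w_{ev}$.
\end{itemize}

\begin{definition}[Certified edges]
An edge $(e,v)$ is \emph{certified in $\pi$} if
\[
\Pr_{\pi'\sim\cD}\bigl[e\text{ is diverted from }v\text{ in }G(\pi,S(\pi'))\bigr]\le q .
\]
\end{definition}

This condition involves only $\cD$ and the items up to $e$ in $\pi$, so it can be checked when $e$ arrives.

\smallskip\noindent\textbf{Algorithm.} Let $\pi$ be the actual order.
\begin{enumerate}
\item Reject all items up to and including $z$.
\item Draw an independent $\pi'\sim\cD$, and let $\theta_v$ be the final price of $v$ in $G(\pi',S(\pi))$.
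\item Toss a fair coin. On heads, an edge $(e,v)$ is \emph{eligible} if $w_{ev}>\theta_v$. On tails, it is eligible if $w_{ev}\ge\theta_v/C$.
\item Match each later item along the first edge of its list that is eligible, is certified in $\pi$, and leads to a free resource, if there is one.
\end{enumerate}
In step~2 the two orders have exchanged the roles that they play in the definition. This is what makes certification useful.

\begin{lemma}\label{lem:N}
There is a fixed matching $N$ of weight at least $q^2W/4$, each edge of which is certified in $\pi\sim\cD$ with probability at least $1-q$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'\sim\cD$ be independent. Let $Y$ be the set of edges $(e,v)$ such that $e$ is diverted from $v$ in $G(\pi,S(\pi'))$ with probability at most $q^2$. By Markov's inequality, each edge of $Y$ is certified with probability at least $1-q$. The probability of diversion does not decrease along a list, so $Y$ consists of a prefix of every list.

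If an optimal matching has weight at least $W/2$ inside $Y$, we are done. Otherwise consider an optimal edge $(e,v)\notin Y$. Since the first edge of the list of $e$ outside $Y$ has diversion probability above $q^2$, item $e$ takes an edge of $Y$ with probability above $q^2$. Any such edge has weight at least $w_{ev}$. So in some run the taken edges of $Y$ have total weight at least $q^2W/2$, and (b) gives $N$.
\end{proof}

Call $(f,v)\in N$ \emph{protected} if $f$ arrives after $z$, the edge $(f,v)$ is certified in $\pi$, and every other edge at $v$ that is certified in $\pi$ has weight at most $\theta_v$.

\begin{lemma}\label{lem:protect}
Every edge $(f,v)\in N$ is protected with probability at least $q^2$.
\end{lemma}

\begin{proof}
Let $h(\pi)$ be the largest weight of an edge $(g,v)$ with $g\ne f$ that is certified in $\pi$, or $0$ if there is none. Let $h^*$ be the smallest value of $h$ with $\Pr[h>h^*]\le q$. Then $h(\pi')\ge h^*$ with probability at least $q$. Condition on such a $\pi'$.

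Suppose that $h(\pi')>0$, and let $(g,v)$ be an edge attaining it. In $\pi$ we have $g\prec z\prec f$ with probability at least $(1-\delta)/6=4q$. Each of the following events has probability at most $q$:
\begin{itemize}
\item $(f,v)$ is not certified in $\pi$, by Lemma~\ref{lem:N};
\item $h(\pi)>h^*$, by the choice of $h^*$;
\item $g$ is diverted from $v$ in $G(\pi',S(\pi))$, because $(g,v)$ is certified in $\pi'$.
\end{itemize}
So with probability at least $q$ we have $g\prec z\prec f$ and none of these events. Then (c) gives $\theta_v\ge w_{gv}=h(\pi')\ge h^*\ge h(\pi)$, and $(f,v)$ is protected.

If $h(\pi')=0$, then $h^*=0$. In this case it is enough that $z\prec f$ and that the first two events do not occur, which has probability at least $2q$.
\end{proof}

Call $(f,v)\in N$ \emph{good} if it is protected and $\theta_v\le Cw_{fv}$. By (a), the edges of $N$ violating the last inequality have total weight at most $W/C$. So the good edges have expected weight at least $q^4W/4-W/C=q^4W/8$. Being good does not depend on the coin.

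Let $(f,v)$ be good. If $w_{fv}>\theta_v$ and the coin shows heads, no other item can be matched to $v$, so $f$ is matched with weight at least $w_{fv}$. If $w_{fv}\le\theta_v$ and the coin shows tails, then $(f,v)$ is eligible. In that case either $f$ is matched with weight at least $w_{fv}$, or $v$ was matched earlier with weight at least $\theta_v/C\ge w_{fv}/C$. Thus, with probability at least $1/2$, an output edge of weight at least $w_{fv}/C$ touches $(f,v)$. An output edge touches at most two edges of $N$, so the expected output is at least
\[
\frac1{4C}\cdot\frac{q^4W}{8}=\frac{q^8W}{256}.
\]
The ratio is therefore at least $q^8/1024$.

Certification takes one virtual run for each order in the support of $\cD$. By Section~\ref{sec:prel}, there is a $(3,1/2)$-uniform multiset of $O(\log n)$ orders whose size is a power of two. With it, $\pi$, $\pi'$, $z$ and the coin cost $2\log\log n+O(1)$ bits. \qed

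\subsection{Algorithms that complement the lower bounds}

The first part below adapts the threshold algorithm of~\cite{BIK}. The second is a standard sampling argument.

\begin{proposition}\label{prop:tight}
\begin{itemize}
\item[(i)] Every $(3,\delta)$-uniform distribution allows the ratio $\Omega((1-\delta)/\log n)$ for the matroid secretary problem.
\item[(ii)] Fix $\epsilon>0$ and a class of $M$ matroids on $[n]$. With probability at least $1-1/n$, the uniform distribution on $O(\epsilon^{-2}(\log M+n\log n))$ random orders allows the ratio $1/e-\epsilon$ on this class. The same holds for a class of $M$ packing instances, with the ratio $1-O(\sqrt{\log d/B})-\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Ignore the values of loops and break ties by label. Choose $z\in[n]$ uniformly, so that $\Pr[x\prec z\prec y]\ge(1-\delta)/12$ for all distinct $x,y$. Let $x^*$ be the best item, and let $v^*$ be its value.

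With probability $1/2$, accept the first item after $z$ that beats all items before $z$. This selects $x^*$ whenever the second best item precedes $z$ and $x^*$ follows it.

Otherwise let $\theta$ be the best value before $z$, choose $i\in\{0,\dots,\lceil\log n\rceil\}$ uniformly, and greedily accept items after $z$ of value at least $2^{-i}\theta$. Greedy accepts at least as many items as an optimal solution has after $z$ with at least this value. If $x^*\prec z$, then $\theta=v^*$, and each optimal item $f\ne x^*$ of value at least $v^*/n$ has a threshold between half its value and its value. So $f$ contributes an $\Omega(\Pr[x^*\prec z\prec f]/\log n)$ fraction of its value. The remaining optimal items have total value at most $2v^*$, which the first branch covers.

(ii) The algorithm of~\cite{Huang,Abdi} uses only comparisons of values, and under a uniform order it accepts each item of the greedy optimum with probability at least $1/e$. Fix a matroid, a ranking of the values and an optimal item. The acceptance probability, as a function of the order, lies in $[0,1]$ and has mean at least $1/e$. Apply Hoeffding's inequality and a union bound over the at most $M\cdot n!\cdot n$ choices. For packing, apply the same argument to the expected value of the algorithm of~\cite{KRTV14} divided by $\OPT$.
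\end{proof}

\end{document}
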